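\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Rc}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\Res}{Res}

\title{Walks avoiding a quadrant:\\ the algebraicity phenomenon for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet-M\'elou and Wallner proved that the generating function of king walks avoiding the negative quadrant is the sum of an explicit D-finite series and an algebraic one, and conjectured the same for all seven Weyl models. We prove this conjecture. In fact we obtain such a decomposition for every non-singular small step model with a finite group, for arbitrary positive weights and any starting point. In particular, Gessel's walks avoiding a quadrant are algebraic. For the Weyl models we bound the degree of the algebraic part, and the bound is attained in the three cases solved before.

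We then decide, for every non-singular model, whether the generating function is algebraic, D-finite or D-algebraic, in each of its variables including the length variable. The criteria are the same as in the quadrant, as conjectured by Dreyfus and Trotignon.
\end{abstract}

\section{Introduction}

This paper deals with lattice walks confined to the cone $\Cc=\{(i,j): i\ge0 \text{ or } j\ge 0\}$. A \emph{model} is a set of steps in $\{-1,0,1\}^2\setminus\{(0,0)\}$, with positive real weights $w_{i,j}$. We always assume that it is \emph{non-singular}: the steps do not all lie in a half-plane bounded by a line through the origin. With unit weights, these are the $74$ models singled out in~\cite{BW20}. We fix a starting point $(a,b)\in\Cc$ and let $C(x,y)\equiv C(x,y;t)$ count walks in $\Cc$ by their endpoint (variables $x,y$) and length (variable $t$). As in~\cite{BW20}, the two \emph{corner steps} between $(-1,0)$ and $(0,-1)$ are forbidden, but all our results also hold when they are allowed. If $(a,b)$ lies in the quadrant $\Qc=\{(i,j):i,j\ge0\}$, we let $Q(x,y)$ count walks confined to $\Qc$. We write $\bx=1/x$ and $\by=1/y$.

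Bousquet-M\'elou~\cite{BM16} discovered that, for simple and diagonal walks starting at the origin,
\[
C(x,y)-\tfrac13\left(Q(x,y)-\bx^2Q(\bx,y)-\by^2Q(x,\by)\right)
\]
is algebraic. Bousquet-M\'elou and Wallner~\cite{BW20,BW24} proved the same for king walks, where the degree is $216$. They conjectured that this \emph{algebraicity phenomenon} holds, with suitable combinations of series $Q$, for the seven \emph{Weyl models}, listed first in Table~\ref{tab}. The four algebraic quadrant models were conjectured in~\cite{BM16} to remain algebraic in $\Cc$. This was proved in~\cite{BM23} for the three Kreweras models, leaving Gessel's model. Series counting walks with particular endpoints were obtained by Budd~\cite{Budd} and Elvey Price~\cite{EP20}, and integral expressions for some symmetric models by Raschel and Trotignon~\cite{RT}. Mustapha~\cite{Mus} showed that the $51$ unweighted models with an infinite group are not D-finite.

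The closest general result is due to Elvey Price~\cite{EP22}. For all weighted models, he determined the nature of $C(x,y;t)$ \emph{as a function of $x$ and $y$}. This leaves the dependence on $t$, which is the one that governs counting sequences, and which the above conjectures involve. For the quadrant, the dependence on $t$ was settled in~\cite{BBR,DH,Dr,DEPR}.

To state our results, write
\[
S(x,y)=\sum w_{i,j}x^iy^j=\by H_-(x)+H_0(x)+yH_+(x)=\bx V_-(y)+V_0(y)+xV_+(y)
\]
and $K=1-tS$. The \emph{group} $G$ of the model~\cite{FIM,BMM} is generated by the involutions
\[
\phi(x,y)=\left(\bx V_-(y)/V_+(y),\,y\right),\qquad \psi(x,y)=\left(x,\,\by H_-(x)/H_+(x)\right).
\]
When $G$ is finite, the \emph{orbit sum} of $P(x,y)$ is $\OS(P)=\sum_{g\in G}\varepsilon_g\,P\circ g$, where $\varepsilon_g=\pm1$ is the parity of $g$ as a word in $\phi,\psi$. The \emph{angle} $\theta\in(0,\pi)$ of the model is given by
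\[
\cos\theta=-S_{xy}/\sqrt{S_{xx}S_{yy}},
\]
evaluated at the minimum of $S$ on $\R_{>0}^2$. We expand rational functions first in $t$, then in $y$, then in $x$, that is, in $\R((x))((y))[[t]]$. For $\mathcal E\subset\Z^2$, the operator $[\mathcal E]$ keeps the terms $x^iy^j$ with $(i,j)\in\mathcal E$. The \emph{three parts} of a series are its restrictions to $\Qc$, to $\{i<0\le j\}$ and to $\{j<0\le i\}$.

\begin{theorem}\label{thm:main}
Take a model whose group has finite order $2d$, and any starting point $(a,b)\in\Cc$. Then $k=d\theta/\pi$ is an integer. Let
\[
N=2d-k,\qquad D(x,y)=\frac{\OS(x^{a+1}y^{b+1})}{xy\,K(x,y)},
\]
and define $A(x,y)$ by
\begin{equation}\label{eq:main}
C(x,y)=\frac1N\,[\Cc]D(x,y)+A(x,y).
\end{equation}
The three parts of $D$ are D-finite, and the three parts of $A$ are algebraic over $\C(x,y,t)$.

If $(a,b)\in\Qc$, then $Q-\frac1k[\Qc]D$ is algebraic as well. Hence so is
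\[
[\Qc]C(x,y)-\frac{\theta}{2\pi-\theta}\,Q(x,y).
\]
\end{theorem}

For the Weyl models, $k=1$ and~\eqref{eq:main} is the decomposition conjectured in~\cite{BW20,BW24}; see Section~\ref{sec:weyl}. The theorem also covers the $12$ unweighted models with a finite non-monomial group, for which $N=3$. Thus $C(x,y;t)$ is D-finite for all $23$ unweighted models with a finite group. To our knowledge, this was known for six of them. The proof also yields degree bounds.

\begin{theorem}\label{thm:deg}
Take one of the seven Weyl models with any starting point, or Gessel's model with starting point $(0,0)$, in which case $A=C$. With $\delta$ as in Table~\ref{tab}, each coefficient $[x^iy^j]A$ has degree at most $\delta$ over $\Q(t)$, and each of the three parts of $A$ has degree at most $\delta N^2$ over $\Q(x,y,t)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|c|c|}
\hline
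Model & $S(x,y)$ & $d$ & $\theta$ & $N$ & $\delta$ & $\delta N^2$\\ \hline
simple & $x+\bx+y+\by$ & 2 & $\pi/2$ & 3 & 8 & 72\\
diagonal & $(x+\bx)(y+\by)$ & 2 & $\pi/2$ & 3 & 8 & 72\\
king & $(x+1+\bx)(y+1+\by)-1$ & 2 & $\pi/2$ & 3 & 24 & 216\\
diabolo & $(x+1+\bx)(y+\by)$ & 2 & $\pi/2$ & 3 & 72 & 648\\
tandem & $x+\bx y+\by$ & 3 & $\pi/3$ & 5 & 24 & 600\\
double tandem & $x+\bx y+\by+\bx+x\by+y$ & 3 & $\pi/3$ & 5 & 24 & 600\\
Gouyou-Beauchamps & $x+\bx+\bx y+x\by$ & 4 & $\pi/4$ & 7 & 48 & 2352\\ \hline
Gessel & $x+\bx+xy+\bx\by$ & 4 & $3\pi/4$ & 5 & 24 & 600\\ \hline
\end{tabular}
\caption{The seven Weyl models, Gessel's model, and the degree bounds.}\label{tab}
\end{table}

The bounds $72$, $72$ and $216$ are the exact degrees found in~\cite{BM16,BW20}. For the two tandem models, $\delta=24$ is the degree of the equations guessed in~\cite{BW20}.

Our last theorem shows that the finiteness of $G$ is necessary, and completes the classification. Following~\cite{BBR}, we say that $P(x,y)$ \emph{decouples} if $P=R_1(x,1/S)+R_2(y,1/S)$ for some rational functions $R_1,R_2$.

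\begin{theorem}\label{thm:class}
Take any model and any starting point $(a,b)\in\Cc$, and let $P=x^{a+1}y^{b+1}$.
\begin{enumerate}
\item $C$ is algebraic if and only if $G$ is finite and $\OS(P)=0$.
\item If $G$ is finite, $C$ is D-finite. Otherwise it is D-finite in none of the variables $x,y,t$.
\item If $G$ is finite or $P$ decouples, $C$ is D-algebraic. Otherwise it is D-algebraic in none of the variables $x,y,t$.
\end{enumerate}
\end{theorem}

For walks starting at the origin, these are the criteria known for $Q$ (see~\cite{DEPR} and its references). So $C$ and $Q$ have the same nature, as conjectured by Dreyfus and Trotignon~\cite{DT}. When corner steps are allowed, the statements about $x$ and $y$ alone are those of~\cite{EP22}.

\paragraph*{Outline of the paper}
In Section~\ref{sec:general} we encode the walks by a meromorphic function on a covering of the kernel curve. This construction is due to Elvey Price~\cite{EP22}, building on~\cite{FIM,KR}; we give the proofs in the form that we need. Section~\ref{sec:finite} proves Theorem~\ref{thm:main} by a residue computation on an $N$-fold covering of the curve. The idea that an elliptic function with algebraic polar parts is algebraic in $t$ was used for the quadrant in~\cite{DEPR}. Here we apply it to one transcendental value of $t$ at a time, and conclude by countability. Sections~\ref{sec:weyl} and~\ref{sec:more} prove Theorems~\ref{thm:deg} and~\ref{thm:class}.

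\paragraph*{Some definitions and notation}
A function is \emph{D-finite} (resp.\ \emph{D-algebraic}) \emph{in a variable} if it satisfies a non-trivial linear (resp.\ polynomial) differential equation in that variable, with coefficients rational in all variables. If no variable is named, we mean in each variable. We use the following known facts.
\begin{itemize}
\item D-finite functions form a ring, closed under substitution of algebraic functions~\cite{Lip}.
\item The integral of a rational function over a cycle avoiding its poles is D-finite in the parameters (see~\cite{Lai}). So is an elliptic integral whose curve and endpoints depend algebraically on the parameters, by the inhomogeneous Picard--Fuchs equation.
\item D-algebraic functions form a field, closed under differentiation and composition. The Weierstrass function $\wp(u;\omega_1,\omega_2)$ is D-algebraic in its three arguments~\cite[Sec.~6]{BBR}.
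\end{itemize}
We fix a countable algebraically closed field $\kk\subset\C$ containing the weights. A tuple of real numbers is \emph{generic} if its entries are algebraically independent over $\kk$. Almost all tuples are generic. The coefficient of $x^iy^j$ in a series $F$ is denoted by $F_{i,j}$.

\section{Enumeration in the three-quarter plane}\label{sec:general}

\subsection{One equation per quadrant}

We translate the plane by $(1,1)$, which multiplies generating functions by $xy$. The three quadrants become
\[
\Qc_{-1}=\{i>0,\ j\le0\},\qquad \Qc_0=\{i>0,\ j>0\},\qquad \Qc_1=\{i\le0,\ j>0\}.
\]
To treat both cones at once, let $h\in\{0,1\}$ and consider the union of the $\Qc_m$ for $|m|\le h$. Let $P\in\kk[x,\bx,y,\by]$ be supported in this cone. We denote by $W^P$, or simply $W$, the series of walks whose \emph{vertices} stay in the cone and whose starting points are weighted by $P$. Corner steps are thus allowed for now. We write $W_m=[\Qc_m]W$, $P_m=[\Qc_m]P$ and $P_{\le l}=\sum_{m\le l}P_m$.

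\begin{lemma}\label{lem:eq}
There are series $B_l$, for $-h-1\le l\le h$, such that
\begin{equation}\label{eq:quad}
KW_m=P_m+B_m-B_{m-1}\qquad(|m|\le h).
\end{equation}
For $l=-2,-1,0,1$ respectively, $B_l$ is a power series in $t$ and in $\by$, $x$, $y$, $\bx$, and has degree at most $1$ in the remaining variable ($x$ for $l$ even, $y$ for $l$ odd). The two extreme series $B_{-h-1}$ and $B_h$ do not involve the remaining variable.
\end{lemma}

\begin{proof}
The series $KW-P$ records, with a minus sign, the steps that leave the cone. So it is supported on the two boundary half-axes, and can be written $B_h-B_{-h-1}$. This settles the case $h=0$.

For $h=1$, define $B_0$ and $B_{-1}$ by~\eqref{eq:quad} with $m=1$ and $m=-1$. The case $m=0$ follows by subtraction. The series $KW_1$ is supported on $\{i\le 1,\ j\ge0\}$, and agrees with $KW$ in the region $i<0$. Hence $B_0=P_1+B_1-KW_1$ is supported on $\{i\in\{0,1\},\ j\ge0\}$. The argument for $B_{-1}$ is symmetric.
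\end{proof}

Fix $t_0>0$ small, with at least $4t_0S(1,1)<1$. For $|t|<t_0$, the series $W_m$ and $B_l$ converge when those of $x,\bx,y,\by$ in which they are power series have modulus less than $2$.

To forbid corner steps, take $h=1$ and $P=x^{a+1}y^{b+1}$, and cut a walk after its first corner step. This gives
\begin{equation}\label{eq:corner}
xy\,C=W^P-c_1W^x-c_2W^y,\qquad c_1=t\,w_{1,-1}C_{-1,0},\quad c_2=t\,w_{-1,1}C_{0,-1}.
\end{equation}
Extracting the coefficients of $x$ and $y$ gives a linear system for $(c_1,c_2)$ whose matrix is the identity modulo $t$. Hence $c_1$ and $c_2$ \emph{are rational in $t$ and in the coefficients of $x$ and $y$ in $W^P,W^x,W^y$}. If corner steps are allowed, we set $c_1=c_2=0$.

\subsection{The kernel curve}

Fix a generic $t\in(0,t_0)$ and let $\hat K=xyK$. Since the model is non-singular, the closure $E$ of $\{\hat K=0\}$ in $\mathbb P^1\times\mathbb P^1$ is a smooth curve of genus one~\cite{DHRS21}. Its coordinate functions $X,Y$ have degree $2$, and it carries the holomorphic form
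\[
\omega=dX/\hat K_y(X,Y)=-dY/\hat K_x(X,Y).
\]
The function field of $E$ over $\kk(t)$ is $\kk(x,y)$, with $t=1/S$. Hence $G$ acts faithfully on $E$. The maps $\phi$ and $\psi$ exchange the two points with the same value of $Y$ and of $X$, respectively. We call the zeros and poles of $X$ and $Y$ the \emph{base points}. Their coordinates lie in $\kk\cup\{\infty\}$.

Define subsets $\Uc_m$ of $\mathbb P^1\times\mathbb P^1$, for $m$ modulo $4$, by
\[
\Uc_0:\ |x|,|y|\le1,\qquad \Uc_1:\ |y|\le1\le|x|,\qquad \Uc_2:\ |x|,|y|\ge1,\qquad \Uc_3:\ |x|\le1\le|y|.
\]
For $|x|=1$, Rouch\'e's theorem shows that $\hat K$ has one root $Y_0(x)$ in $|y|<1/2$, and that the other lies in $|y|>2$. The discriminant of $\hat K$ in $y$ is $x^2+O(t)$, so two of the four branch points of $X$ lie inside the unit circle and two outside. The same holds with $x$ and $y$ exchanged.

Thus each of the sets $\{|X|\le1\}$, $\{|X|\ge1\}$, $\{|Y|\le1\}$, $\{|Y|\ge1\}$ is an annulus. The two boundary curves of $\{|X|\le1\}$ are separated by the curve $\{|Y|=1,\ |X|<1\}$, and similarly for the others. So $E$ is a cyclic chain of four annuli $E\cap\Uc_m$.

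Unrolling this chain gives a covering $\C^*\to E$, whose deck group is generated by a dilation $T$ of modulus greater than $1$. The space $\C^*$ is a union of closed annuli $\Omega_m$, $m\in\Z$, arranged from $0$ to $\infty$, where $\Omega_m$ lies above $E\cap\Uc_m$ and $T\Omega_m=\Omega_{m+4}$. We view functions and forms on $E$ as $T$-invariant ones on $\C^*$.

Let $\Ac_l=\Omega_l\cup\Omega_{l+1}$. Exactly one lift $\iota_l$ of $\phi$ (for $l$ even) or of $\psi$ (for $l$ odd) preserves $\Ac_l$. It has the form $z\mapsto c/z$, so it reverses the order of the annuli $\Ac_{l+2j}$. Therefore
\begin{equation}\label{eq:iota}
\iota_{l+2}=T\iota_l,\qquad \iota_lT=T^{-1}\iota_l.
\end{equation}

\subsection{Gluing the quadrants}

Put $\alpha=\iota_{-h-1}$, $\beta=\iota_h$, and let $\rho=\beta\alpha$, which is a dilation.

\begin{proposition}\label{prop:f}
There is a meromorphic function $f$ on $\C^*$ such that
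\begin{equation}\label{eq:f}
f=(P_{\le l}+B_l)(X,Y)\quad\text{on }\Ac_l\qquad(-h-1\le l\le h).
\end{equation}
It satisfies
\begin{equation}\label{eq:sym}
f\circ\alpha=f,\qquad (f-P)\circ\beta=f-P,\qquad f\circ\rho-f=P\circ\rho-P\circ\alpha.
\end{equation}
Its poles lie above the $G$-orbits of the base points. At each pole, $f$ has the same polar part as some element of $\kk(X,Y)$.
\end{proposition}

\begin{proof}
The right-hand side of~\eqref{eq:f} is meromorphic near $\Ac_l$. The expressions for $l=m-1$ and $l=m$ agree on $\Omega_m$ by~\eqref{eq:quad}, because $W_m$ converges there and $K$ vanishes. This defines $f$ near $\Rc=\Ac_{-h-1}\cup\dots\cup\Ac_h$. The extreme series $B_l$ involve only one of $X,Y$. So $f$ is $\alpha$-invariant on $\Ac_{-h-1}$, and $f-P$ is $\beta$-invariant on $\Ac_h$.

Since $\Rc\cap\alpha\Rc=\Ac_{-h-1}$, the first relation extends $f$ to the annulus $\Rc'=\Rc\cup\alpha\Rc$. The dilation $\rho$ maps the inner end $\alpha\Ac_h$ of $\Rc'$ onto its outer end $\Ac_h$, and the third relation holds on $\alpha\Ac_h$. It therefore extends $f$ to $\bigcup_j\rho^j\Rc'=\C^*$. All three relations persist by analytic continuation.

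The extreme series $B_l$ are holomorphic on their annuli $\Ac_l$, and $B_{-1}$ is holomorphic on $\Omega_0$. These sets cover $\Rc$. So at each point of $\Rc$, the polar part of $f$ is that of some $P_{\le l}$. Moving by $\alpha$ and $\beta$, we see from~\eqref{eq:sym} that every polar part of $f$ is that of a linear combination of functions $P_m\circ g$, with $g\in G$.
\end{proof}

\subsection{Back to the walks}

Fix $m$ with $|m|\le h$. Take a generic triple $(x,y,t)$ with $1/2<x,y<2$ and $(x,y)\in\Uc_m$. For $l\in\{m-1,m\}$, let $Z_l$ consist of the two points of $\Ac_l$ where $X=x$ (if $l$ is odd) or $Y=y$ (if $l$ is even). Put $Z=Z_{m-1}\cup Z_m$. The form
\[
\eta=\frac{\omega}{(X-x)(Y-y)}
\]
has exactly four poles on $E$. They are simple, and they are the images of the points of $Z$.

\begin{lemma}\label{lem:res}
We have
\begin{equation}\label{eq:res}
W_m(x,y)-(-1)^m\,xy\sum_{z\in Z}\Res_z(f\eta)\ \in\ \kk(x,y,t).
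\end{equation}
The sum does not change if a constant is added to $f$.
\end{lemma}

\begin{proof}
Let $l$ be odd, and let $y_\pm$ be the values of $Y$ on $Z_l$. Factoring $\hat K(x,\cdot)$ gives
\[
\hat K(x,y)\Res_{(x,y_\pm)}\eta=-\frac{y-y_\mp}{y_\pm-y_\mp}.
\]
As $B_l$ has degree at most $1$ in $y$, Lagrange interpolation yields
\begin{equation}\label{eq:interp}
B_l(x,y)=(-1)^l\hat K(x,y)\sum_{z\in Z_l}\Res_z\big((f-P_{\le l})\eta\big).
\end{equation}
The same holds for $l$ even, using the second expression of $\omega$. The contribution of $P_{\le l}$ is symmetric in the two points, hence rational in $x,y,t$. Now use~\eqref{eq:quad}. The last claim holds because the residues of $\eta$ sum to zero.
\end{proof}

\section{Models with a finite group}\label{sec:finite}

In this section $G$ has order $2d$. We put $N_0=k$ and $N_1=N=2d-k$.

\subsection{The shift by the orbit sum}

The link between $\theta$ and the group goes back to Fayolle and Raschel~\cite{FR}.

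\begin{lemma}\label{lem:shift}
The number $k=d\theta/\pi$ is an integer, $\rho^d=T^{N_h}$, and
\begin{equation}\label{eq:shift}
f\circ T^{N_h}-f=\OS(P)(X,Y).
\end{equation}
\end{lemma}

\begin{proof}
Since $(\phi\psi)^d$ is the identity, $(\iota_0\iota_{-1})^d=T^{k'}$ for some integer $k'$. We show that $k'=k$.

In logarithmic coordinates, $S$ is a proper function on $\R_{>0}^2$ with positive definite Hessian. For $c>\min S$, the level set $\{S=c\}$ is thus a smooth oval, preserved by $\phi$ and $\psi$. Orient it counterclockwise, and parametrize its universal cover by the direction of the tangent. Let $\tilde\psi$ be the lift of $\psi$ that fixes the direction $-\pi/2$ (the leftmost point). Let $\tilde\phi$ be the lift of $\phi$ that fixes the direction $0$ (the lowest point). The rotation number of $\tilde\phi\tilde\psi$, counted in full turns, lies in $\frac1d\Z$ and is continuous in $c$. Hence it is constant.

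For $c=1/t$, the oval surrounds $(1,1)$ and crosses $\Uc_0,\dots,\Uc_3$ in this order. Its preimage in $\C^*$ is its universal cover, on which $T$ is one full turn, $\iota_{-1}=\tilde\psi$ and $\iota_0=\tilde\phi$. So the rotation number is $k'/d$.

As $c\to\min S$, the rescaled oval tends to an ellipse, and $\phi,\psi$ tend to their linear parts. For the Euclidean structure given by the Hessian, the ellipse is a circle and these maps are orthogonal reflections. Between their two chosen fixed points, the tangent turns from $(0,-1)$ to $(1,0)$, that is, by the angle $\theta$. The product is thus a rotation by $2\theta$, and $k'/d=\theta/\pi$.

This settles the case $h=0$. For $h=1$, \eqref{eq:iota} gives $\rho=\iota_1\iota_{-2}=T^2(\iota_0\iota_{-1})^{-1}$, so $\rho^d=T^{2d-k}$. Iterating the last relation in~\eqref{eq:sym} $d$ times gives~\eqref{eq:shift}.
\end{proof}

\subsection{From numbers to series}

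The next observation spares us any study of how the covering depends on $t$.

\begin{lemma}\label{lem:count}
Let $\Phi$ be analytic on a connected open subset of $\R^s$. Assume that at every generic point $p$, the number $\Phi(p)$ is algebraic over $\kk(p)$. Then $\Phi$ is an algebraic function. A uniform bound on the degree of the numbers $\Phi(p)$ also bounds the degree of $\Phi$.
\end{lemma}

\begin{proof}
For each generic $p$, some non-zero polynomial $\Pi$ over $\kk$, satisfying the degree bound if there is one, has $\Pi(p,\Phi(p))=0$. There are only countably many polynomials, so one of them works on a set of positive measure. By analyticity it works everywhere.
\end{proof}

Let $(x,y,t)$ be as in Lemma~\ref{lem:res}, and let $\KK$ be the algebraic closure of $\kk(x,y,t)$ in $\C$. For complex numbers, we write $u\equiv v$ if $u-v\in\KK$.

The curve $E'=\C^*/T^{N_h}$ is a finite unramified covering of $E$. So it is defined over $\KK$, together with its deck transformations and all points above $E(\KK)$. A form on $E'$ that is defined over $\KK$ has its residues in $\KK$. Hence its integral along a positively oriented loop around $0$ in $\C^*$, divided by $2\pi i$, does not depend on the loop modulo $\KK$. We denote this class by $\langle\,\cdot\,\rangle$.

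\subsection{A residue computation}

Write $O=\OS(P)$.

\begin{lemma}\label{lem:key}
We have $\displaystyle\sum_{z\in Z}\Res_z(f\eta)\equiv\frac1{N_h}\langle O\eta\rangle$.
\end{lemma}

\begin{proof}
The four residues of $\eta$ lie in $\KK$ and sum to zero. By Riemann--Roch, there is a form $\eta'$ on $E'$, defined over $\KK$, whose only poles are simple poles at the four images of $Z$, with the same residues as $\eta$. The form $\sum_{0\le j<N_h}(T^j)^*\eta'$ descends to $E$ and has the same polar parts as $\eta$. After adding to $\eta'$ a $\KK$-multiple of $\omega$, we may assume that this sum equals $\eta$. Since $O$ is $T$-invariant, and $T$ only moves the loop of integration,
\[
\langle O\eta\rangle\equiv N_h\langle O\eta'\rangle.
\]

Now apply the residue theorem to $f\eta'$ in the annulus between a circle and its image under $T^{N_h}$, both avoiding all poles. By~\eqref{eq:shift}, the residues sum to $\langle O\eta'\rangle$ modulo $\KK$. The poles are of two kinds, and no point is of both kinds because $x$ and $y$ are transcendental over $\kk(t)$.
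\begin{itemize}
\item At a pole of $f$, the residue lies in $\KK$ by Proposition~\ref{prop:f}.
\item The form $\eta'$ has one pole $T^{jN_h}z$ in the annulus for each $z\in Z$. By~\eqref{eq:shift}, the residue there is $(f(z)+jO(z))\Res_z\eta\equiv\Res_z(f\eta)$.
\end{itemize}
So $\sum_{z\in Z}\Res_z(f\eta)\equiv\langle O\eta'\rangle$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P=x^{a+1}y^{b+1}$, $\hat D=xyD=O/K$ and $\hat D_m=[\Qc_m]\hat D$. Write $O=p/(y^eq)$, where $p,q$ are polynomials and $q(x,0)\neq0$. Choose a rational $r>0$ such that $q(x,0)H_-(x)\ne0$ for $0<|x|\le r$. Then choose a rational $s>0$ such that $q\neq0$ for $|x|=r$, $|y|\le s$. Our formal expansion of $O$ is its Laurent expansion on the torus $|x|=r$, $|y|=s$.

Replacing $(x,y)$ by $(rx,sy)$ changes the weights into $w_{i,j}r^is^j$, conjugates $G$ and preserves $\theta$. So we may assume that $r=s=1$, and choose $t_0$ afterwards. For $(x,y)$ in the interior of $\Uc_m$, summing two geometric series gives
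\begin{equation}\label{eq:double}
\hat D_m(x,y)=\frac{(-1)^mxy}{(2\pi i)^2}\oint_{|u|=1}\oint_{|v|=1}\frac{O(u,v)}{\hat K(u,v)}\,\frac{dv\,du}{(u-x)(v-y)}.
\end{equation}
In particular, $\hat D_m$ is D-finite.

Evaluate~\eqref{eq:double} at a generic triple as above, integrating first in $v$. The only possible poles in $|v|<1$ are $0$, $y$ and $Y_0(u)$, and they are distinct. The residues at $0$ and $y$ are rational functions of $u$ over $\KK$ with no pole on the unit circle, so they contribute elements of $\KK$. The residue at $Y_0(u)$ gives the integral of $O\eta$ along $\Omega_0\cap\Omega_1$, with $X$ turning counterclockwise. This curve is the outer boundary of $\Ac_{-1}$, where $|X|\le1$, so it is positively oriented in $\C^*$. Thus
\[
\hat D_m(x,y)\equiv(-1)^mxy\,\langle O\eta\rangle.
\]
Lemmas~\ref{lem:res} and~\ref{lem:key} now give $W_m(x,y)\equiv\hat D_m(x,y)/N_h$. By Lemma~\ref{lem:count}, the series
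\begin{equation}\label{eq:alg}
W_m-\hat D_m/N_h\quad\text{is algebraic.}
\end{equation}
This proves the theorem for the quadrant, and for $\Cc$ when corner steps are allowed.

It remains to show that the correction in~\eqref{eq:corner} is algebraic. We have $\OS(x)=\OS(y)=0$, since $\psi$ fixes $x$ and $\phi$ fixes $y$. By~\eqref{eq:alg}, the three parts of $W^x$ and $W^y$ are algebraic, and hence so are their coefficients. Reading walks backwards shows that $W^P_{1,0}$ and $W^P_{0,1}$ are coefficients of the series $W^x$ and $W^y$ for the model $S(\bx,\by)$. The group of that model is conjugate to $G$, so these two series are algebraic too. Hence $c_1$ and $c_2$ are algebraic. \qed

\section{The Weyl models}\label{sec:weyl}

\subsection{The conjectured decomposition}

For a Weyl model, $k=1$ and $N=2d-1$. The group $G$ acts on the exponents of monomials as a reflection group. The coordinate axes are walls, and the open positive and negative quadrants are two of the $2d$ chambers~\cite{BW24}. The series $\hat D=O+tS\hat D$ is antisymmetric under $G$, so it vanishes on the walls.

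A step entering one of our translated cones from outside must start on an axis. Hence the restriction of $\hat D$ to such a cone obeys the recurrence that defines walks in that cone. For $(a,b)\in\Qc$ this is the reflection principle~\cite{GZ}: $\hat D_0=xyQ$, and by antisymmetry
\[
xy\,[\Cc]D=\sum_{g\ne g_0}\varepsilon_g\,(xyQ)\circ g,
\]
where $g_0$ maps the positive chamber to the negative one. So $A$ is precisely the series conjectured to be algebraic in~\cite{BW20,BW24}. For instance, for both tandem models,
\[
C(x,y)-\tfrac15\left(Q(x,y)-\bx^2yQ(\bx y,y)+\bx^3Q(\bx y,\bx)+\by^3Q(\by,x\by)-x\by^2Q(x,x\by)\right)
\]
is algebraic.

Now take $h=1$ and any starting point. Let $O'$ be the restriction of $O$ to the translated cone. The same remark gives $xy[\Cc]D=W^{O'}$. Either $O=0$, or $O'$ consists of $N$ of the terms $\varepsilon_gP\circ g$, each having orbit sum $O$. In both cases $P'=P-O'/N$ has orbit sum zero, and
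\begin{equation}\label{eq:A}
xyA=W^{P'}-c_1W^x-c_2W^y.
\end{equation}
Moreover, $W^P$ and $W^{P'}$ have the same coefficients on the axes. For Gessel's model with $(a,b)=(0,0)$, we have $O=0$~\cite{BMM}, and these statements hold with $P'=P$.

\subsection{A field of definition}

Take a base point as the origin of $E$, and let $\Lambda\subset E(\kk(t))$ be the group generated by all base points. Let $J_2(N)$ be the number of elements of order $N$ in $(\Z/N\Z)^2$.

\begin{proposition}\label{prop:field}
Let $G$ be finite, $h=1$ and $t$ generic. There is an extension $\LL$ of $\kk(t)$, of degree at most $J_2(N)\,|\Lambda/N\Lambda|$, such that whenever $\OS(P)=0$, all the numbers $W^P_{i,j}(t)$ lie in $\LL$. At a generic triple, $W_m^P(x,y)$ lies in an extension of $\LL(x,y)$ of degree at most $N^2$ that does not depend on $P$.
\end{proposition}

\begin{proof}
Choose an origin of $E'$ above that of $E$. Then $E'\to E$ is a cyclic isogeny of degree $N$. It is dual to $E\to E/\langle p\rangle$ for some point $p$ of order $N$. Hence it is defined over the field $\LL_0$ generated by $p$, which has degree at most $J_2(N)$ over $\kk(t)$. By the Weil pairing~\cite[Ch.~III]{Sil}, its kernel is isomorphic to $\mu_N$ as a Galois module, so it consists of $\LL_0$-points.

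Let $\LL$ be generated over $\LL_0$ by the points of $E'$ above $\Lambda$. A Galois automorphism $\sigma$ of $\LL/\LL_0$ is determined by the homomorphism $\lambda\mapsto\sigma\lambda'-\lambda'$ from $\Lambda$ to the kernel, where $\lambda'$ is any lift of $\lambda$. So $[\LL:\LL_0]\le|\Lambda/N\Lambda|$.

On $E$, the map $\phi$ is $z\mapsto s-z$, where $s\in\Lambda$ is the sum of the two zeros of $Y$, and similarly for $\psi$. So $\Lambda$ is stable under $G$, and the involutions induced by the $\iota_l$ on $E'$ are defined over $\LL$.

If $\OS(P)=0$, then $f$ is a rational function on $E'$ by~\eqref{eq:shift}. By Proposition~\ref{prop:f}, its poles and polar parts are defined over $\LL$. Prescribing polar parts is a linear problem, so $f=f_0+c$ with $f_0\in\LL(E')$ and $c\in\C$.

The pair $Z_l$ defines a point $\xi_l$ of the curve $E'/\iota_l$, which has degree $N$ over the $x$-line (for $l$ odd) or the $y$-line (for $l$ even). By~\eqref{eq:interp}, $B_l-c$ is a rational function over $\LL$ of $\xi_l$ and the remaining variable. The constant $c$ cancels in~\eqref{eq:quad}. Hence $W_m\in\LL(x,y,\xi_{m-1},\xi_m)$, which proves the second claim.

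Finally, one of $X^{\pm1},Y^{\pm1}$ identifies $\Ac_l/\iota_l$ with the unit disc, and the centre of this disc is an $\LL$-point of $E'/\iota_l$. So the expansion of $B_l-c$ in $x^{\pm1},y^{\pm1}$ has coefficients in $\LL$. By~\eqref{eq:quad}, so does that of $W_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deg}}

Take $\kk=\overline\Q$. Apply Proposition~\ref{prop:field} to the three series $W^{P'},W^x,W^y$ in~\eqref{eq:A}; it shows in particular that $c_1,c_2\in\LL$. Lemma~\ref{lem:count} then gives the theorem with $J_2(N)|\Lambda/N\Lambda|$ in place of $\delta$. Extending the constants from $\Q$ to $\overline\Q$ does not change the degree of a series with rational coefficients. Since $J_2(3)=8$, $J_2(5)=24$ and $J_2(7)=48$, it remains to bound $|\Lambda/N\Lambda|$.

In the order of Table~\ref{tab}, the numbers of base points are $4,8,8,8,3,6,4,4$. A monomial map of determinant $1$ that preserves $S$ also preserves $\omega$, so it acts on $E$ as a translation. A group of such maps therefore permutes the base points freely.
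\begin{itemize}
\item Except for the king and diabolo models, there is such a group whose order is the number of base points. It is generated by $(\by,x)$ for the simple model, and by $(\by,x)$ and $(-x,-y)$ for the diagonal model. It is generated by $\phi\psi$ and $(\bx,\by)$ for the double tandem model, and by $\phi\psi$ in the other three cases. This group acts transitively, so its order annihilates $\Lambda$. As this order is prime to $N$, we get $\Lambda/N\Lambda=0$.
\item For the king model, $(\by,x)$ has order $4$ and two orbits. So $\Lambda$ is generated by one point together with $4$-torsion points, and $|\Lambda/3\Lambda|\le3$.
\item For the diabolo model, $G$ has two orbits, and $\phi\psi$ is a translation of order $2$. So $\Lambda$ is generated by a $2$-torsion point, the image of the origin under $\phi$, and one point of the second orbit. Hence $|\Lambda/3\Lambda|\le9$. \qed
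\end{itemize}

\section{More models: the full classification}\label{sec:more}

We now prove Theorem~\ref{thm:class}. Here $h=1$, $P=x^{a+1}y^{b+1}$, and $G$ is arbitrary. By~\eqref{eq:corner} and linearity, $xyC=W^{P^*}$ with $P^*=P-c_1x-c_2y$. Let $B_l$ be the series attached to $P^*$, and put $I(y;t)=B_{-2}+c_2y$ and $J(x;t)=c_1x-B_1$. Then
\begin{equation}\label{eq:IJ}
K\,xyC=P-I(y;t)-J(x;t).
\end{equation}
In Sections~\ref{sec:transfer} and~\ref{sec:neg}, we denote by $f$ the function attached to $P^*$, plus $c_2Y$. It equals $I(Y;t)$ on $\Ac_{-2}$ and $P-J(X;t)$ on $\Ac_1$. Hence it satisfies~\eqref{eq:sym} with the original monomial $P$.

\subsection{From the length to the coordinates}\label{sec:transfer}

For the quadrant, statements of the following kind were obtained in~\cite{DH,DEPR} by different methods. A change of variables suffices.

\begin{proposition}\label{prop:transfer}
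If $C$ is D-finite (resp.\ D-algebraic) in $t$, then it is so in all three variables.
\end{proposition}

\begin{proof}
We treat the D-finite case; the other is identical. By~\eqref{eq:IJ}, $I(y)+J(x)$ is D-finite in $t$. For $x_0,y_0$ near $1$ at which its equation does not degenerate, so are $I(y)+J(x_0)$, $I(y_0)+J(x)$ and $I(y_0)+J(x_0)$. After replacing $(I,J)$ by $(I+J(x_0),J-J(x_0))$, we may thus assume that $I$ and $J$ are each D-finite in $t$.

Now use $x,y$ as independent variables, with $t=1/S(x,y)$, and consider the germ
\[
\Phi(x,y)=I\big(y;1/S(x,y)\big)
\]
at a point of the oval $\{S=1/t\}$ lying in $\Uc_2$. The expressions~\eqref{eq:f} are jointly analytic in $x,y,t$, and consecutive ones agree when $t=1/S(x,y)$, by~\eqref{eq:quad}. So $\Phi$ continues analytically along the oval, from $\Omega_{-2}$ to $\Omega_2$, where it becomes
\[
P(x,y)-J\big(x;1/S(x,y)\big).
\]
At fixed $y$ we have $\partial_t=-(S^2/S_x)\partial_x$, so the first expression shows that $\Phi$ is D-finite in $x$. Likewise, the second shows that it is D-finite in $y$. Differential equations persist under continuation, so $\Phi$ is D-finite in both variables.

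Substituting for $x$, or for $y$, the algebraic root of $K=0$ shows that $I(y;t)$ and $J(x;t)$ are D-finite in both their variables. We conclude with~\eqref{eq:IJ}.
\end{proof}

\subsection{The negative statements}\label{sec:neg}

Let $\partial$ be the derivation $F\mapsto dF/\omega$ on $\C^*$. It commutes with $T$ and $\rho$. Suppose that $C$ is D-finite (resp.\ D-algebraic) in one variable. By Proposition~\ref{prop:transfer}, we may assume that this variable is $x$ or $y$. Specialize the other one in~\eqref{eq:IJ}, and choose a generic $t$ at which the equation does not degenerate. Then $f$ satisfies a linear (resp.\ polynomial) differential equation for $\partial$ over $\C(E)$. In the same way, if $C$ is algebraic, then $f$ is algebraic over $\C(E)$ for a suitable generic $t$.

The next lemma follows the difference Galois arguments of~\cite{DHRS18,HS}.

\begin{lemma}\label{lem:dec}
If $G$ is infinite and $f$ satisfies a non-trivial polynomial differential equation over $\C(E)$, then $P=r_1(X)+r_2(Y)$ on $E$ for some rational functions $r_1,r_2$.
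\end{lemma}

\begin{proof}
The map $\rho$ acts on $E$ as a translation of infinite order. By~\eqref{eq:sym}, $\gamma=f\circ\rho-f$ lies in $\C(E)$.

Consider the polynomials $\Pi(z_0,\dots,z_n)$ over $\C(E)$ that vanish at $(f,\partial f,\dots,\partial^nf)$, with $n$ large enough that a non-zero one exists. Choose a monic one with the least leading monomial, for a graded monomial order. Apply $\rho$ to its coefficients and replace each $z_i$ by $z_i+\partial^i\gamma$. This gives another relation with the same leading term, so $\Pi$ is invariant under this substitution. The partial derivatives of $\Pi$ are then invariant too.

Some iterated derivative has degree one, say $\sum a_iz_i-g$. Its invariance means that the $a_i$ are $\rho$-invariant, hence constant, and that $L\gamma=g\circ\rho-g$, where $L=\sum a_i\partial^i\neq0$. Thus $Lf-g$ is $\rho$-invariant.

Write $[F]_z$ for the polar part of $F$ at $z$, that is, its germ modulo holomorphic germs. The operator $L$ is injective on polar parts. For fixed $z$, the function $g\circ\rho^j$ is holomorphic at $z$ when $|j|$ is large. Hence $[f\circ\rho^j]_z$ takes one and the same value $\mathfrak e_z$ for all large $|j|$, and $L\mathfrak e=[Lf-g]$.

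The family $\mathfrak e$ is $\rho$-invariant. It is $\alpha$-invariant since $f\circ\rho^j\alpha=f\circ\rho^{-j}$. So it is $\beta$-invariant. The family $\mathfrak h=[f]-\mathfrak e$ satisfies $L\mathfrak h=[g]$, so it descends to a finitely supported family on $E$. By~\eqref{eq:sym}, $\mathfrak h$ is $\phi$-invariant and $[P]-\mathfrak h$ is $\psi$-invariant.

Arbitrary polar parts can be prescribed on $\mathbb P^1$. Hence $\mathfrak h=[r_2(Y)]$ and $[P]-\mathfrak h=[r_1(X)]$ for some rational $r_1,r_2$. Then $P-r_1(X)-r_2(Y)$ has no pole, so it is a constant, which we absorb into $r_1$.
\end{proof}

\paragraph*{D-algebraicity}
In the lemma, $r_1$ and $r_2$ have complex coefficients. By the Nullstellensatz we can take these coefficients algebraic over $\kk(t)$, and then in $\kk(t)$ by averaging over Galois conjugates. As $t$ is transcendental, $P$ decouples. This proves the negative half of statement~3.

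\paragraph*{D-finiteness}
Assume that $G$ is infinite and that $f$ satisfies a linear equation. Then the poles of $f$ lie above finitely many points of $E$. With $r_1,r_2$ as in Lemma~\ref{lem:dec}, the function
\[
f-r_2(Y)=f-P+r_1(X)
\]
is invariant under $\alpha$ and $\beta$, hence under $\rho$. Since $\rho$ has infinite order on $E$, this function has no pole. Being elliptic, it is constant. So, for our fixed $t$, the functions $I(y)$ and $J(x)$ are rational and $I+J=P$ on $E$.

By~\eqref{eq:IJ}, $C$ is then a rational function whose poles lie on lines $x=\mathrm{const}$ or $y=\mathrm{const}$. None of these polar lines meets the domain $\{tS(|x|,|y|)<1\}$, where $C$ converges. Take a point $(x_0,y_0)$ of the oval $\{S=1/t\}$ at which $S_x>0$ and $S_y>0$. Both lines $x=x_0$ and $y=y_0$ meet that domain, so $C$ is bounded near $(x_0,y_0)$. As its coefficients are non-negative, the series $C$ converges at $(x_0,y_0)$.

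On the other hand, $C(x_0,y_0)=x_0^ay_0^b\sum_np_n$. Here $p_n$ is the probability that the random walk with step probabilities $t\,w_{i,j}x_0^iy_0^j$ stays in $\Cc$ for $n$ steps. Both components of its drift are positive. If, say, $a\ge0$, its abscissa stays non-negative forever with positive probability. So $\sum_np_n=\infty$, a contradiction. This proves the negative half of statement~2, and the positive half is in Theorem~\ref{thm:main}.

\paragraph*{Algebraicity}
If $C$ is algebraic, it is D-finite, so $G$ is finite. As in Lemma~\ref{lem:shift}, the relations~\eqref{eq:sym} give $f\circ T^{jN}=f+j\OS(P)$ for all $j$. An algebraic $f$ takes finitely many values above a general point of $E$, so $\OS(P)=0$. The converse is in Theorem~\ref{thm:main}, and statement~1 follows.

\subsection{Decoupled models}

It remains to prove that $C$ is D-algebraic when $P$ decouples. The monomials $x$ and $y$ decouple too, and the coefficients of a D-algebraic power series are D-algebraic. By~\eqref{eq:corner}, it is therefore enough to treat the series $W_m^P$. We return to the function $f$ of Proposition~\ref{prop:f}, and enlarge $\kk$ so that it contains the coefficients of $R_1$ and $R_2$.

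Fix a generic triple. As above, $F=f-R_2(Y,t)$ is $\rho$-invariant. Hence it is an elliptic function of $u=\int\omega$. Its periods are the integrals of $\omega$ around $0$ and from $z_0$ to $\rho z_0$, where $z_0$ lies above a base point.

By Proposition~\ref{prop:f}, the poles $u_j$ of $F$ lie above $\KK$-points of $E$. The coefficients of its polar parts in $u-u_j$ lie in $\KK$, since $\partial$ preserves $\KK(E)$. Up to an additive constant, $F$ is thus a $\KK$-linear combination of the functions $\wp^{(l)}(u-u_j)$ and $\zeta(u-u_j)-\zeta(u-u_1)$. By the addition formula for $\zeta$, each of the latter equals, up to a constant,
\[
\frac12\,\frac{\wp'(u-u_1)-\wp'(u_1-u_j)}{\wp(u-u_1)-\wp(u_1-u_j)}.
\]
Additive constants play no role in Lemma~\ref{lem:res}. So $W_m(x,y;t)$ is a rational expression over $\KK$ in numbers $\wp^{(l)}(\lambda_1;\lambda_2,\lambda_3)$, where each $\lambda_i$ is an integral of $\omega$ along a path of $E$ with endpoints in $E(\KK)$.

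Now let $(x,y,t)$ vary near the chosen triple. Each element of $\KK$ extends to an algebraic function over $\kk$, and deforming the paths extends each $\lambda_i$ to a D-finite function. By the facts recalled in the introduction, the whole expression extends to a D-algebraic function. It is analytic on some ball, with rational centre and radius, that contains the triple.

Only countably many functions arise in this way, since there are countably many balls, algebraic functions over $\kk$, homotopy classes of paths and rational expressions. As in Lemma~\ref{lem:count}, one of them agrees with $W_m$ on a set of positive measure, hence on its whole ball. So $W_m$ is D-algebraic, and Theorem~\ref{thm:class} is proved. \qed

\medskip
We close with two questions that this paper does not settle. For the last five models of Table~\ref{tab}, we only have upper bounds on the degrees, and we have not computed minimal polynomials. Also, the negative statements in Theorem~\ref{thm:class} concern the trivariate series. They do not decide the nature of specializations such as $C(1,1;t)$.

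\end{document}
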